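\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{Prolongations and secant varieties, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sidman and Sullivant that identifies
the equations of lowest possible degree of a secant variety with a
prolongation. The proof iterates a single equivalence, which is established by
a translation and a degree count. As an application, we obtain a similar
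description of some secant equations of higher degree.
\end{abstract}

\maketitle

\section{Introduction}

Prolongation is an operation from Cartan's theory of exterior differential
systems \cite{IL}. For spaces of polynomials over a field $\kk$ of
characteristic zero, it takes the following form.

\begin{defn}\label{defn:prolong}
Write $S=\kk[x_1,\ldots,x_n]$. For a linear subspace $A\subseteq S_d$ and an
integer $k\geq 0$, the $k$-th \emph{prolongation} $A^{(k)}$ consists of the
forms of degree $d+k$ all of whose partial derivatives of order $k$ lie in $A$.
\end{defn}

The $r$-th \emph{secant variety} $X^{\{r\}}$ of a projective variety $X$ is the
closure of the set of points that lie in the linear span of $r$ points of $X$.
Sidman and Sullivant \cite[Theorem 1.2]{SS} showed that one graded piece of its
ideal is a prolongation. The case of quadrics is due to Landsberg and Manivel
\cite[Lemma 2.2]{LM1}.

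\begin{thm}[Sidman--Sullivant]\label{thm:sec}
Assume that $\kk$ is algebraically closed of characteristic zero, and let
$d,r\geq1$. If the ideal $I$ of a variety $X\subseteq\pp^{n-1}$ is contained in
$\langle x_1,\ldots,x_n\rangle^d$, and $A=I_d$, then
\[
I(X^{\{r\}})_{r(d-1)+1}=A^{((r-1)(d-1))}.
\]
\end{thm}

In \cite{SS}, one inclusion is proved by polarization. The other combines a
degree bound of Simis and Ulrich \cite{SU}, a formula of Sullivant \cite{Su}
expressing symbolic powers as joins, and the Zariski--Nagata theorem. The
shortest proof for general $d$ that we know of in the literature is Guan's
\cite[\S3.1]{Gu}. It rests on the multiprolongation criterion of
\cite[\S3]{LM2} and \cite[\S7.5]{La}. Guan writes the secant ideal in a given
degree as an intersection, over the partitions of that degree, of inverse images
of sums of tensor subspaces under polarization maps. He then identifies the term
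indexed by $(d,d-1,\ldots,d-1)$ with the prolongation, and shows that every
other term contains it.

Our proof compares $X^{\{r\}}$ with $X^{\{r-1\}}$ instead of with $X$. Under the
hypothesis of Theorem \ref{thm:sec}, we show the following.
\begin{quote}
\emph{A form of degree less than $rd$ vanishes on $X^{\{r\}}$ if and only if it
vanishes to order at least $d$ along $X^{\{r-1\}}$.}
\end{quote}
Each implication takes a few lines, and Theorem \ref{thm:sec} is this
equivalence applied $r-1$ times. We need no polarizations, tensor products,
partitions or symbolic powers, and we assume no bound on the degrees of secant
equations. The only tools are the chain rule and Euler's identity.

Parts of the argument have precedents. The ``only if'' implication is the
pointwise form of the containments of secant ideals in symbolic powers found in
\cite[Proposition 2.1]{CJ}, \cite[\S2]{Su} and \cite[\S4]{SS}. Doubrov and
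Zelenko \cite{DZ} iterate this implication for rational normal curves. For $d=2$
and forms of degree $r+1$, the equivalence is recorded by Sidman and Vermeire
\cite[\S2.2]{SV} as a consequence of Theorem \ref{thm:sec}. Restricting a form
to the span of $r$ points is also standard. The closest argument is that of
Fisher \cite[Proposition 9.2]{Fi}, who treats $d=2$ and uses the multiplicity of
the form at the $r$ points to bound the exponents of the restriction from above.
We use the multiplicity along the spans of $r-1$ of the points to bound the
exponents from below. This makes the two implications converses of each other,
so that one induction gives both inclusions. It also works in every degree less
than $rd$, a range in which we have not seen the equivalence stated.

Section \ref{sec:prolong} records two properties of derivatives. Section
\ref{sec:secant} contains the equivalence and the proof of Theorem
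\ref{thm:sec}. In Section \ref{sec:higher}, which is not needed for that proof,
we apply the equivalence in other degrees.

\section*{Notations and Conventions}

The field $\kk$ is algebraically closed of characteristic zero. We put
$\bx=(x_1,\ldots,x_n)$ and $\mm=\langle x_1,\ldots,x_n\rangle$. As in \cite{SS},
a variety is reduced but may be reducible.

Let $C\subseteq\kk^n$ be the affine cone over $X$, so that $I=I(X)$ is the ideal
of all polynomials, homogeneous or not, that vanish on $C$. Set $C_0=\{0\}$ and
\[
C_r=\{\bp_1+\cdots+\bp_r \mid \bp_1,\ldots,\bp_r\in C\}.
\]
We write $I^{\{r\}}$ for the ideal of polynomials vanishing on $C_r$. For
$r\geq1$, the set $C_r$ is the cone over the union of the spans of $r$ points of
$X$, not necessarily distinct. Hence $I^{\{r\}}=I(X^{\{r\}})$. In particular
$I^{\{1\}}=I$, while $I^{\{0\}}=\mm$.

\section{Prolongations: Elementary Properties}\label{sec:prolong}

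This section contains the two facts about derivatives that we will use. Both are
standard.

\begin{lemma}\label{lem:basic}
Let $k,l\geq0$.
\begin{enumerate}
\item For any space $A$ of forms of one degree, $(A^{(k)})^{(l)}=A^{(k+l)}$.
\item Let $F$ be a form of degree at least $k$. An ideal that contains the
partial derivatives of $F$ of order $k$ also contains those of every lower
order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivatives of order $k+l$ are the derivatives of order $k$ of the
derivatives of order $l$.

(2) A derivative $H$ of order $j<k$ is a form of some degree $e>0$. By Euler's
identity $eH=\sum_i x_i\,\partial H/\partial x_i$, it lies in the ideal
generated by the derivatives of order $j+1$.
\end{proof}

\section{Prolongations and Secant Varieties}\label{sec:secant}

We now prove the equivalence from the introduction, stated in the language of
prolongations, and deduce Theorem \ref{thm:sec} from it.

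\begin{thm}\label{thm:step}
Let $d,r\geq1$ and assume that $I\subseteq\mm^d$. If $d-1\leq m<rd$, then
\[
I^{\{r\}}_m=\bigl(I^{\{r-1\}}_{m-d+1}\bigr)^{(d-1)}.
\]
That is, a form $F$ of degree $m$ vanishes on $C_r$ if and only if its partial
derivatives of order $d-1$ vanish on $C_{r-1}$.
\end{thm}

\begin{proof}
Suppose that $F$ vanishes on $C_r$, and let $\bq\in C_{r-1}$. The translate
$F(\bx+\bq)$ vanishes on $C$, so it lies in $I\subseteq\mm^d$. Its derivatives
of order $d-1$ therefore vanish at the origin, which says that those of $F$
vanish at $\bq$.

Conversely, suppose that the derivatives of $F$ of order $d-1$ vanish on
$C_{r-1}$. By Lemma \ref{lem:basic}(2), so do those of lower order. Given
$\bp_1,\ldots,\bp_r\in C$, consider the form of degree $m$
\[
G(t_1,\ldots,t_r)=F(t_1\bp_1+\cdots+t_r\bp_r).
\]
When $t_i=0$, the argument of $F$ lies in $C_{r-1}$. By the chain rule,
$\partial^jG/\partial t_i^j$ vanishes on the hyperplane $t_i=0$ for all $j<d$,
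so $t_i^d$ divides $G$. Thus $(t_1\cdots t_r)^d$ divides $G$. Since $m<rd$, we
have $G=0$, and in particular $F(\bp_1+\cdots+\bp_r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sec}]
We use induction on $r$. For $r=1$ both sides are $A$. For $r\geq2$ we have
$r(d-1)+1<rd$, so Theorem \ref{thm:step}, the inductive hypothesis and Lemma
\ref{lem:basic}(1) give
\[
I^{\{r\}}_{r(d-1)+1}
=\bigl(I^{\{r-1\}}_{(r-1)(d-1)+1}\bigr)^{(d-1)}
=\bigl(A^{((r-2)(d-1))}\bigr)^{(d-1)}
=A^{((r-1)(d-1))}. \qedhere
\]
\end{proof}

\begin{ex}
Let $C$ be the cone of $3\times3$ matrices of rank at most one, so that $d=2$,
and let $F$ be the determinant. Its first derivatives are $2\times2$ minors up
to sign, and they vanish on $C$. For $\bp_1,\bp_2\in C$, the binary cubic
$\det(t_1\bp_1+t_2\bp_2)$ is then divisible by $t_1^2t_2^2$, so it is zero.
\end{ex}

\begin{rmk}
Sidman and Sullivant note that their theorem extends to the nonreduced case. The
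proof above gives this extension if we use generic points. Let $I\subseteq\mm^d$
be any homogeneous ideal, let $R_r=(S/I)^{\otimes r}$, and let $\bp_i\in R_r^n$
be the image of $\bx$ in the $i$-th factor. The secant ideal $I^{\{r\}}$ is by
definition the set of $F$ with $F(\bp_1+\cdots+\bp_r)=0$.

For the first implication, take $\bq=\bp_1+\cdots+\bp_{r-1}$. Since
$R_r=R_{r-1}[\bx]/IR_{r-1}[\bx]$, the translate $F(\bx+\bq)$ lies in
$IR_{r-1}[\bx]\subseteq\mm^dR_{r-1}[\bx]$, and we conclude as before. For the
second, form $G$ in $R_r[t_1,\ldots,t_r]$. Each $t_l\bp_l$ is a zero of $I$
because $I$ is homogeneous, so $\sum_{l\neq i}t_l\bp_l$ is a zero of
$I^{\{r-1\}}$. Again every monomial of $G$ is divisible by each $t_i^d$, and
$G=0$.
\end{rmk}

\section{Application to Other Degrees}\label{sec:higher}

The proof of Theorem \ref{thm:sec} uses Theorem \ref{thm:step} in only one
degree for each $r$. In this section we start the same induction at $X^{\{s\}}$
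instead of at $X$.

\begin{cor}\label{cor:higher}
Assume that $I\subseteq\mm^d$ with $d\geq1$. For all $0\leq s\leq r$,
\[
I^{\{r\}}_{r(d-1)+s}=\bigl(I^{\{s\}}_{sd}\bigr)^{((r-s)(d-1))}.
\]
\end{cor}

\begin{proof}
Fix $s$. For $r=s$ the two sides are the same space. For $r>s$ we have
$d-1\leq r(d-1)+s<rd$, so by Theorem \ref{thm:step} the left side is the
$(d-1)$-st prolongation of the left side for $r-1$. The claim follows by
induction and Lemma \ref{lem:basic}(1).
\end{proof}

The case $s=1$ is Theorem \ref{thm:sec}. For $s=0$, the right side is a
prolongation of $\mm_0=0$, so it is zero. Hence $I^{\{r\}}$ contains no nonzero
form of degree $r(d-1)$, and therefore none of smaller degree. This is the bound
of Simis and Ulrich \cite{SU} in our setting, which was an ingredient of the
proof in \cite{SS}. For $s=2$, the corollary says that the single space
$I^{\{2\}}_{2d}$ determines the next graded piece $I^{\{r\}}_{r(d-1)+2}$ for
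every $r\geq2$.

The inequality $m<rd$ in Theorem \ref{thm:step} cannot be weakened in general.

\begin{ex}
Let $r\geq2$ and let $X$ consist of the $r$ coordinate points of $\pp^{r-1}$, so
that $d=2$. Then $I^{\{r-1\}}=\langle x_1\cdots x_r\rangle$ and $I^{\{r\}}=0$.
The form $(x_1\cdots x_r)^2$ has degree $rd$ and its first derivatives lie in
$I^{\{r-1\}}$, but it does not lie in $I^{\{r\}}$.
\end{ex}

\end{document}
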